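\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Cp}{{\rm Cap}}
\newcommand{\cp}{{\rm cap}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}\,}
\newcommand{\eop}{{\hfill$\square$}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Converse $\log\log$-theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $\log\log$-theorems give sufficient conditions for a family of
analytic or subharmonic functions to be locally bounded. We find
which conditions are necessary. For an arbitrary measure in a domain of
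$\R^n$, we give a Wiener-type test for an integral bound to imply a
pointwise one. It is necessary and sufficient up to the base of an
exponential, and it covers all lower semicontinuous majorants. In the
classical settings our answers are exact. We describe all majorants for
which the Levinson--Sj\"oberg theorem holds, prove that Rashkovskii's
condition $\cA$ is necessary for its integral version, and show that
Carleman's theorem in space holds precisely for the weights that
dominate the radial projection of the harmonic measure of a bounded
star-shaped set.
\end{abstract}

\section{Introduction. Statement of results}

Even a wildly unbounded majorant can force analytic functions to be
uniformly bounded. The two basic examples are as follows; here and below,
$Q=\{x+iy:\:|x|<1,\ |y|<1\}$.

\medskip\noindent
{\bf Theorem A} (T. Carleman \cite{C}) {\em Let $\log^+\log^+M$ be
integrable on $[0,2\pi]$. Then the only entire functions with
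$|f(re^{i\theta})|\le M(\theta)$ for all $r$ and $\theta$ are constants.}

\medskip\noindent
{\bf Theorem B} (N. Levinson \cite{L}, N. Sj\"oberg \cite{S}) {\em Let
$\log^+\log^+M$ be integrable on $(-1,1)$. Then the holomorphic functions
in $Q$ such that
\begin{equation}\label{eq:M}
|f(x+iy)|\le M(y)
\end{equation}
are uniformly bounded on compact subsets of $Q$.}

\medskip
The general problem behind these results was studied by Domar: {\sl for
which functions $F$ on a domain in $\R^n$ are the subharmonic minorants
of $F$ locally uniformly bounded above?}

\medskip\noindent
{\bf Theorem C} (Y. Domar \cite{D1}) {\em This is so if the domain is
bounded, $F$ is a function of $p<n$ of the coordinates, and its decreasing
rearrangement satisfies $\int_0^1\log^+F^*(t^p)\,dt<\infty$.}

\medskip
Rashkovskii \cite{R} replaced majorants by weights. He calls a
probability measure on $[a,b]$ a measure of the class $\cA[a,b]$ if its
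distribution function is continuous and strictly increasing, and the
inverse function $\mu$, continued by constants outside $[0,1]$, satisfies
\begin{equation}\label{eq:A}
\lim_{\delta\to0}\sup_x\int_0^\delta\frac{\mu(x+t)-\mu(x-t)}t\,dt=0.
\end{equation}

\medskip\noindent
{\bf Theorem D} (A. Rashkovskii \cite{R}) {\em Let $\nu\in\cA[-1,1]$. Then
the subharmonic functions in $Q$ such that
\begin{equation}\label{eq:nu}
\int u^+(x+iy)\,d\nu(y)\le1\quad\forall x\in(-1,1)
\end{equation}
are uniformly bounded above on compact subsets of $Q$.}

\medskip
He derived this, and an integral form of Theorem A, by identifying
$\cA[0,2\pi]$ with the radial projections of harmonic measures of plane
domains $\{r<r(\theta)\}$, where $r(\theta)$ is positive and continuous.

Other sufficient conditions are given in \cite{D2} and \cite{Ri},
quantitative versions in \cite{BY} and \cite{Ra}, and an extension to
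elliptic equations in \cite{LP}. Less is known in the opposite
direction. The condition of Theorem B is necessary when $M$ is a
decreasing function of $|y|$, see \cite{Be}, \cite{K}, and the upper
envelope of the minorants has a dual description by Jensen measures
\cite{CR}. We know of no earlier geometric criterion for irregular
majorants or for weights. The purpose of this paper is to give such
criteria. We begin with the settings of Theorems B and D.

\begin{theo}\label{theo:1}
Let $M:(-1,1)\to[1,\infty]$ be any function. Denote by $\ell(y,t)$ the
length of the largest open interval that contains $y$ and on which
$M>\exp e^t$ (zero if there is none). The holomorphic functions satisfying
(\ref{eq:M}) are uniformly bounded on compact subsets of $Q$ if and only if
\begin{equation}\label{eq:ell}
\lim_{T\to\infty}\int_T^\infty\ell(y,t)\,dt=0\quad
\mbox{locally uniformly in }y\in(-1,1).
\end{equation}
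The same criterion holds for upper bounds of subharmonic functions
$u\le\log M(y)$.
\end{theo}

Theorem B results from estimating $\ell(y,t)$ by the measure of
$\{M>\exp e^t\}$. However, (\ref{eq:ell}) allows $M=\infty$ almost
everywhere: take $M=\exp e^k$ at the dyadic rationals with denominator
$2^k$, and $M=\infty$ elsewhere.

\begin{theo}\label{theo:2}
Let $\nu$ be a finite measure on $(-1,1)$ without atoms. The conclusion of
Theorem D holds if and only if, for each $b\in(0,1)$, the restriction of
$\nu$ to $[-b,b]$ is a positive multiple of a measure from $\cA[-b,b]$.
The condition is necessary even for $u=\log|f|$ with $f$ entire.
\end{theo}

Next we turn to Carleman's theorem in $\R^n$, $n\ge3$. Since the weights
are arbitrary, we need finely open sets.

\begin{definition}
A star is a finely open Borel set $\Omega\subset\R^n$ that has non-polar
complement, contains a ball about the origin, and satisfies
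$t\Omega\subset\Omega$ for $0<t<1$. Its harmonic measure at the origin is
denoted by $\omega_\Omega$, and the image of $\omega_\Omega$ under
$y\mapsto y/|y|$ by $\widehat\omega_\Omega$.
\end{definition}

\begin{theo}\label{theo:3}
Let $\nu$ be a finite measure on the sphere $S^{n-1}$, $n\ge3$. There are
constants $c,R$ such that
\begin{equation}\label{eq:Car}
\sup_{|y|\le1}u(y)\le c\sup_{1\le t\le R}\int u^+(t\theta)\,d\nu(\theta)
\end{equation}
for all subharmonic $u$ in $\R^n$ if and only if
$\nu\ge\epsilon\,\widehat\omega_\Omega$ for some $\epsilon>0$ and some
bounded star $\Omega$.
\end{theo}

By dilation, (\ref{eq:Car}) says that a bound
$\int u^+(t\theta)\,d\nu\le V(t)$ with nondecreasing $V$ implies
$u(t\theta)\le cV(Rt)$. This is the form of Theorem A obtained in \cite{R}
for the plane.

Our main result concerns the general problem, where no symmetry is
available. Let $D$ be an open set in $\R^n$, $n\ge2$.

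\begin{definition}
A locally finite measure $m$ on $D$ is dominating, $m\in\cD(D)$, if for
every open $O\subset D$ and every compact $S\subset O$ there is a constant
$C$ such that $\sup_Su\le C\int_Ou^+dm$ for all subharmonic $u$ in $O$.
\end{definition}

Let $\Cp(E)$ be the infimum of $\int(|\nabla\varphi|^2+\varphi^2)$ over the
functions $\varphi\in H^1(\R^n)$ with $\varphi\ge1$ near $E$. For a ball
$B$ of radius $r$ and Borel sets $E\subset B$, put
$$
\cp(E,B)=\Cp(r^{-1}E),\qquad
m_\gamma(B)=\inf\{m(B\setminus E):\:\cp(E,B)\le\gamma\}.
$$
Thus $m_\gamma(B)$ is the mass that cannot be removed from $B$ by deleting
a set of small relative capacity. A {\it chain} is a finite sequence of
open balls $B_k=B(y_k,r_k)$, $0\le k\le N$, with
$$
|y_{k+1}-y_k|\le r_k/4,\qquad r_k/2\le r_{k+1}\le2r_k.
$$

\begin{definition}
Let $b>1$, $\gamma>0$. We write $m\in\cC_{b,\gamma}(D)$ if for every
compact $K\subset D$ and $\delta>0$ there is $\epsilon>0$ such that each
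chain of balls in $K$ with
\begin{equation}\label{eq:chain}
r_k\,m_\gamma(B_k)\le\epsilon\,b^{-k},\quad 0\le k\le N,
\end{equation}
has $\diam\bigcup B_k<\delta$.
\end{definition}

\begin{theo}\label{theo:4}
There are constants $\gamma_n>0$, $A=A(n)$ and, for each
$\gamma\in(0,\gamma_n]$, a constant $a=a(n,\gamma)>1$, such that for every
open set $D\subset\R^n$,
$$
\cC_{a,\gamma}(D)\subset\cD(D)\subset\cC_{A,\gamma}(D).
$$
\end{theo}

So the only obstruction to a $\log\log$-theorem is a long chain of balls
with exponentially decreasing masses. The theorem leaves a gap between
the two bases. A gap of this kind is inherent in the problem: an example
in Section~5 shows that $\cD$ is not invariant even under linear changes of
variables.

The pointwise problem reduces to the integral one.

\begin{proposition}\label{prop:1}
Let $F:D\to[0,\infty]$ be lower semicontinuous. The subharmonic minorants
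of $F$ in each open set $O\subset D$ are locally uniformly bounded above if
and only if $\int F\,dm<\infty$ for some $m\in\cD(D)$.
\end{proposition}

The simplest consequence of Theorem \ref{theo:4} is the following one, in
which $m$ may be singular.

\begin{corollary}\label{cor}
Let $\gamma\le\gamma_n$, and let $m_\gamma(B)\ge\phi(r)$ for all balls
$B\Subset D$ of radius $r$, where $\phi$ is positive and nondecreasing. If
$\int_0^1\log^-\phi(r)\,dr<\infty$, then $m\in\cD(D)$.
\end{corollary}

Theorem C is the case $dm=dy/F$, $F\ge1$: capacity dominates volume, so
for small $\gamma$ one can take $\phi(r)=cr^n/F^*(cr^p)$.

Finally, Theorem \ref{theo:3} depends on a solution of the inverse problem
for radial projections in space.

\begin{theo}\label{theo:5}
A probability measure $\nu$ on $S^{n-1}$, $n\ge3$, equals
$\widehat\omega_\Omega$ for some star $\Omega$ if and only if its potential
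$\int|\theta-\theta'|^{3-n}d\nu(\theta')$ (the logarithmic potential if
$n=3$) is bounded on $S^{n-1}$. The measure $\omega_\Omega$ is determined
by $\nu$ up to a dilation.
\end{theo}

The conformal maps of \cite{R} are replaced here by obstacle problems of
the kind used in partial balayage \cite{GS} and in the construction of
Root's barrier \cite{GOZ}. For Theorem \ref{theo:4}, we estimate the
solution by Agmon's method \cite{Ag}. This uses the Hardy inequality with
capacitary distance, asked for by Maz'ya and recently proved by Chen, Xiao,
Yang, Yuan and Zhang \cite{CX}. Our chains are relatives of Domar's
sequences of balls and of the routes of light squares in Thomson's work on
bounded point evaluations \cite{Th}.


\section{Radial projections in space (Proofs of Theorems \ref{theo:5} and
\ref{theo:3})}

Let $n\ge3$, $\Phi(y)=c_n|y|^{2-n}$ with $\Delta\Phi=-\delta_0$, and
$U^\mu=\Phi*\mu$. We denote by $\xi_t$ Brownian motion, by $T_E$ its hitting
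time of a set $E$, and by $T_r$ that of the sphere $\{|y|=r\}$. All
functions are taken to vanish at $\xi_\infty$. See \cite{Do} for the
classical potential theory used below.

Let $\Omega$ be a star, $Z$ its complement, and $\omega=\omega_\Omega$.
Then $\omega$ is carried by $Z$ and vanishes on polar sets, and
$U^\omega(y)=\EE_y\Phi(\xi_{T_Z})$. Hence $U^\omega\le\min\{\Phi,C\}$, and
$U^\omega=\Phi$ at the regular points of $Z$. The set $Z$ contains a
non-polar compact set together with its dilations by all $2^j$, $j\ge0$.
So for a suitable $r_0$, the path hits $Z$ between the times $T_{2^jr_0}$
and $T_{2^{j+1}r_0}$ with conditional probability bounded below. Therefore
\begin{equation}\label{eq:tail}
\PP_0(T_r\le T_Z)\le Cr^{-\alpha}\quad\mbox{for some }\alpha>0.
\end{equation}

Write $\mu_t$ for the image of a measure $\mu$ under $y\mapsto e^ty$, and
$m_\nu$ for the measure $d\nu(\theta)\,dr/r$. If $\nu$ is the radial
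projection of $\mu$, then $\int_\R\mu_t\,dt=m_\nu$.

Given a probability measure $\nu$ on the sphere, set
$$
f(y)=\int\!\!\int_\R\left[\Phi(y-e^t\theta)-\chi_{\{t<0\}}\Phi(y)\right]
dt\,d\nu(\theta),\quad y\ne0,
$$
and $f_\lambda=f-\lambda\Phi$. The function $f$ is superharmonic off the
origin, with $\Delta f=-m_\nu$. A shift of $t$ gives
\begin{equation}\label{eq:scale}
f_\lambda(y)=e^{(2-n)\lambda}f(e^{-\lambda}y),\qquad
f(r\theta)=\Phi(r\theta)\,(\log r+f(\theta)/c_n).
\end{equation}
Since $|\theta'-e^t\theta|^2\asymp t^2+|\theta'-\theta|^2$ for $|t|\le1$,
the function $f$ is bounded below on the sphere, and it is bounded there
exactly when $\nu$ has bounded potential.

\begin{lemma}\label{lem:1}
Let $\mu$ be a probability measure with radial projection $\nu$, such that
$U^\mu\le\min\{\Phi,C\}$ and $\log|y|\in L^1(\mu)$. Put
$\lambda=\int\log|y|\,d\mu$. Then
\begin{equation}\label{eq:split}
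f_\lambda=\int_0^\infty U^{\mu_t}dt-\int_{-\infty}^0(\Phi-U^{\mu_t})\,dt,
\end{equation}
where the first integral is bounded and the second is nonnegative. In
particular, $\nu$ has bounded potential.
\end{lemma}

{\it Proof.} Replacing $\theta$ by $r\theta$ in the inner integral defining
$f$ decreases it by $\Phi(y)\log r$. Integration against $\mu$ gives
(\ref{eq:split}); Fubini's theorem applies because the negative part of
the integrand is integrable. It remains to note that
$U^{\mu_t}\le\min\{\Phi,Ce^{(2-n)t}\}$. \eop

\medskip
{\it Proof of Theorem \ref{theo:5}.} 1) Necessity follows from
(\ref{eq:tail}) and Lemma \ref{lem:1}.

\medskip
2) Let $\nu$ have bounded potential. By (\ref{eq:scale}), $f_\lambda^+$ is
bounded and lower semicontinuous, vanishes near $0$, is positive near
infinity and tends to zero there. Let $s_\lambda>0$ be its least
superharmonic majorant in $\R^n$. Put $g_\lambda=s_\lambda-f_\lambda\ge0$ and
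$Z_\lambda=\{g_\lambda=0\}$. The set $Z_\lambda=e^\lambda Z_0$ is Borel and
finely closed, and it misses a ball about the origin.

Superharmonic functions are continuous along Brownian paths, so the
process $f_\lambda^+(\xi_t)$ is bounded and continuous on $[0,\infty]$. By
the optimal stopping theorem for such processes \cite{EK}, the supremum
$s_\lambda(y)=\sup_\tau\EE_yf_\lambda^+(\xi_\tau)$ is attained at the first
entry time $\tau_\lambda$ into $Z_\lambda$:
\begin{equation}\label{eq:stop}
s_\lambda(y)=\EE_yf_\lambda(\xi_{\tau_\lambda}).
\end{equation}
In particular, $Z_\lambda$ is not polar and $s_\lambda$ is harmonic near
$0$. Using $\tau_\lambda$ as a competitor for another parameter $\lambda'$,
we get
\begin{equation}\label{eq:sub}
g_{\lambda'}(y)\ge g_\lambda(y)+(\lambda'-\lambda)
\left[\Phi(y)-\EE_y\Phi(\xi_{\tau_\lambda})\right].
\end{equation}
The bracket is nonnegative, so $g_\lambda$ increases with $\lambda$, and
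$\Omega=\R^n\setminus Z_0$ is a star. Let $\omega$ be its harmonic measure.
The bracket equals $\Phi-U^{\omega_\lambda}$ off a polar set, and by
(\ref{eq:sub}) it is a subgradient of the convex function
$\lambda\mapsto g_\lambda(y)$. Hence
\begin{equation}\label{eq:g0}
g_0=g_{-\infty}+\int_{-\infty}^0(\Phi-U^{\omega_t})\,dt\quad\mbox{a.e.},
\qquad g_{-\infty}=\lim_{\lambda\to-\infty}g_\lambda.
\end{equation}

Let $T$ be the exit time from a small ball centered at $y\ne0$. By
(\ref{eq:stop}) and the superharmonicity of $f_\lambda$,
$$
s_\lambda(y)=\EE_y(f_\lambda+g_\lambda)(\xi_{T\wedge\tau_\lambda})
\le f_\lambda(y)+\EE_yg_\lambda(\xi_T).
$$
Thus $\Delta g_\lambda\ge0$ off the origin, and the same is true for
$g_{-\infty}$. By (\ref{eq:scale}), $g_{-\infty}=r^{2-n}h(\theta)$, so
$\Delta g_{-\infty}=r^{-n}\Delta_\theta h$. A nonnegative distribution
$\Delta_\theta h$ on the sphere has total mass zero and must vanish. Now
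(\ref{eq:g0}) gives $\Delta g_0=\int_{-\infty}^0\omega_t\,dt$ off the origin.
In a small punctured ball, the left hand side is $m_\nu$ and the right
hand side is $m_{\widehat\omega}$. So $\widehat\omega=\nu$.

\medskip
3) Let $\Omega$ now be any star with $\widehat\omega_\Omega=\nu$, dilated so
that $\int\log|y|\,d\omega=0$. By Lemma \ref{lem:1}, the bounded potential
$s=\int_0^\infty U^{\omega_t}dt$ majorizes $f^+$, so $s\ge s_0$. Since
$e^tZ\supset Z$ for $t<0$, the second integral in (\ref{eq:split})
vanishes at the regular points of $Z$. Thus $s=f\le s_0$ at these points.
They carry the Riesz measure of $s$, and the domination principle gives
$s=s_0$. So $\nu$ determines $\int_0^\infty\omega_t\,dt$. By dilation it
determines $h^{-1}\int_0^h\omega_t\,dt$, which tends to $\omega$ as $h\to0$.
\eop

\medskip
{\it Proof of Theorem \ref{theo:3}.} Up to the values of the constants,
(\ref{eq:Car}) is equivalent to
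\begin{equation}\label{eq:Car2}
\sup_{|y|\le1}u(y)\le c\int_{1\le|y|\le R}u^+\,dm_\nu.
\end{equation}
One implication is clear. For the other, apply (\ref{eq:Car}) to
$\int_2^4u^+(ty)\,dt/t$; a fixed multiple of the mean of this function
over the unit sphere bounds $u$ in the unit ball.

Let $\sigma$ be the uniform probability measure on the unit sphere.
Suppose a measure $\mu$ with compact support in $\{|y|\ge1\}$ satisfies
\begin{equation}\label{eq:Jen}
\int u\,d\sigma\le\int u\,d\mu\quad\mbox{for all subharmonic $u$ in $\R^n$}.
\end{equation}
Then $\sup_{|y|\le1}u\le C\int u^+d\mu_t$ for $1\le t\le2$. Integrating in
$t$, as in \cite{R}, we obtain (\ref{eq:Car2}) for the radial projection of
$\mu$. This applies to the harmonic measure of a bounded star, dilated
to contain the closed unit ball, and proves the sufficiency.

Conversely, assume (\ref{eq:Car2}). Its right hand side is the maximum of
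$\int u\,d\mu$ over the weakly compact convex set of measures
$0\le\mu\le c\,m_\nu$ on $\{1\le|y|\le R\}$. By the minimax theorem, one of
these measures satisfies (\ref{eq:Jen}) for all continuous subharmonic $u$,
and so for all subharmonic $u$. It is a probability measure, and
$U^\mu\le U^\sigma=\min\{\Phi,c_n\}$. Its projection
$\nu_1\le(c\log R)\,\nu$ satisfies (\ref{eq:Car2}), with new constants
$c,R$, and has bounded potential by Lemma \ref{lem:1}. By Theorem
\ref{theo:5}, $\nu_1=\widehat\omega_\Omega$ for a star $\Omega$ with
complement $Z$.

Take a large $r$, put $p=2Rr$, and consider
$u(y)=\PP_y(T_p\le T_Z)$. This function is subharmonic for $|y|<p$ and
vanishes on $Z$ off a polar set. Let $Y=\{r\le|y|\le Rr\}$. For $t\ge0$ the
measure $\omega_t$ is carried by $Z$, so $\int_Yu\,d\omega_t=0$. For $t<0$ we
have $T_{e^tZ}\le T_Z$. The strong Markov property, applied first at
$T_{e^tZ}\wedge T_p$ and then at $T_r$, gives together with (\ref{eq:tail})
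$$
\int_Yu\,d\omega_t\le\PP_0(T_r\le T_{e^tZ},\ T_p\le T_Z)
\le C(re^{-t})^{-\alpha}\sup_{|y|\le r}u.
$$
The restriction of $u$ to $\{|y|\le Rr\}$ has a subharmonic extension to
$\R^n$. Therefore the dilated inequality (\ref{eq:Car2}) yields
$$
\sup_{|y|\le r}u\le c\int_Yu\,dm_{\nu_1}\le C'r^{-\alpha}\sup_{|y|\le r}u.
$$
For large $r$ this forces $u(0)=0$. Then the bounded star
$\Omega\cap\{|y|<p\}$ has the same harmonic measure as $\Omega$. \eop


\section{Proofs of Theorems \ref{theo:1} and \ref{theo:2}}

Both necessity statements come from the next lemma. The ratios of the
lengths of its intervals are not restricted in any way. We use duality
with Cauchy transforms, in the spirit of Dyn'kin \cite{Dy}.

\begin{lemma}\label{lem:2}
There are absolute constants $q\ge2$ and $c>0$ with the following
property. Let $(-1,1)\supset I_0\supset\dots\supset I_N$ be nonempty open
intervals, $\sum|I_k|\ge2L$, $0<L\le1$, and let $H\ge H_0(L)$. Then there is
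an entire function $f$ such that in $Q$,
$$
\log|f(x+iy)|\le H\max_kq^k\chi_{I_k}(y),
$$
while $\log|f(1-L+iy)|\ge cH$ for some $y\in I_0$.
\end{lemma}

{\it Proof.} Let $k_0$ be the first index with $|I_k|\ge L2^{-k-1}$. Discard
the preceding intervals, renumber, and replace $H$ by $Hq^{k_0}$. Now
$\sum|I_k|\ge L$, and $H/\log(4/|I_0|)$ is as large as we please if $H_0(L)$
is large.

Let $y_k$ be the midpoint of $I_k$ and $z_0=1-L+iy_0$. Put
$I_{N+1}=\emptyset$, $h_0=0$, $h_{k+1}=Hq^k$, and
$X_k=\{x+iy\in\overline Q:\:y\notin I_k\}$. If the assertion fails, then
$$
|f(z_0)|\le e^{cH}\max_{0\le k\le N+1}e^{-h_k}\sup_{X_k}|f|
$$
for all entire $f$. By the Hahn--Banach theorem, there are complex measures
$\sigma_k$ on $X_k$ with $\sum e^{h_k}\|\sigma_k\|\le1$ and
$e^{-cH}f(z_0)=\sum\int f\,d\sigma_k$. Set
$$
F_k(z)=e^{-cH}-\sum_{j\le k}\int\frac{z-z_0}{z-w}\,d\sigma_j(w),\qquad
p_k(z)=\int_0^1|F_k(z+s)|^{1/2}ds.
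$$
The function $F_k$ is holomorphic in the strip $\Pi_k=\R+iI_k$, so
$\log p_k$ is subharmonic there. By Runge's theorem, $F_{N+1}=0$ for $x>1$.

For any measure $\sigma$ and any horizontal unit segment $J$ off its
support, we have Kolmogorov's inequality
$$
\int_J\left|\int\frac{d\sigma(w)}{z-w}\right|^{1/2}dx\le C\|\sigma\|^{1/2}.
$$
Indeed, we may assume that $\sigma$ is positive and lies on or below the line
of $J$. Above this line, the real part of $(i\int(z-w)^{-1}d\sigma)^{1/2}$ is
a positive harmonic function comparable to the modulus, and at height
$1$ it is at most $\|\sigma\|^{1/2}$.

Consequently, with an absolute constant $C_0$, we have $p_k\le C_0$ in
$\Pi_k$ and
$$
p_k\le p_{k+1}+C_0e^{-h_{k+1}/2}
$$
in $\Pi_{k+1}$; for $k=N$, the latter holds for $x>1$. (For large $|z|$
these bounds are trivial.) Put $x_k=1-2\sum_{j\ge k}|I_j|$, $y_{N+1}=y_N$,
$\epsilon_{N+1}=0$, and
$$
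\epsilon_k=C_0^{-1}\sup\{p_k(x+iy):\:x>x_k,\ |y-y_k|\le|I_k|/4\}.
$$
The ray $\{x+iy_{k+1}:\:x>x_{k+1}\}$ lies in $\Pi_k$. Its harmonic measure in
the slit strip, at the points in the definition of $\epsilon_k$, is at least
an absolute constant $\alpha\in(0,1)$. This is true however close the ray
is to a side of the strip, since a path that goes to that side within
$\{x>x_{k+1}\}$ has to cross the ray. By the two constants theorem,
$$
\epsilon_k\le(\epsilon_{k+1}+e^{-Hq^k/2})^\alpha.
$$
Take $q=2/\alpha$ and $H\ge3$. Downward induction gives
$\epsilon_k\le e^{-Hq^{k-1}/2}$. The mean value inequality in the disk of radius
$|I_0|/4$ about $z_0$ now yields
$$
e^{-cH/2}=|F_0(z_0)|^{1/2}\le C|I_0|^{-1}e^{-H/(2q)}.
$$
With $c=1/(2q)$, this contradicts the choice of $H$. \eop

\medskip
{\it Proof of Theorem \ref{theo:1}.} 1) Suppose (\ref{eq:ell}) fails on
$[-b,b]$. For $|y|\le b$, let $I_k$ be the interval defining
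$\ell(y,T+k\log q)$, intersected with $(-\frac{1+b}2,\frac{1+b}2)$. Then
$$
\sum_k|I_k|\ge\frac{1-b}{4\log q}\int_T^\infty\ell(y,t)\,dt.
$$
So for a fixed $L\in(0,1]$, arbitrarily large $T$ and suitable $y$, finitely
many of these intervals satisfy Lemma \ref{lem:2} with $H=e^T$. The
resulting functions obey (\ref{eq:M}) and are not uniformly bounded on the
segment $x=1-L$, $|y|\le(1+b)/2$.

\medskip
2) The sufficiency is a variant of Domar's argument \cite{D1}. Let
$u\le\log M$ be subharmonic. Then $u\le e^t$ on every horizontal line whose
ordinate lies in the closure of $\{M\le\exp e^t\}$, because a plane set
that meets all small circles about a point is not thin at that point.

Fix $C\ge1$ so that, for any interval $I$, the vertical sides of the
rectangle $(-C|I|,C|I|)\times I$ have harmonic measure at most $1/(2e)$ on
$\{0\}\times I$. Given $d\in(0,1)$, choose $T$ with
$\int_{T-1}^\infty\ell(y,t)\,dt<d/(2C)$ for $|y|\le1-d/2$.

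Suppose $u(z_0)>2e^T$ and $\dist(z_0,\partial Q)\ge d$. If
$u(z_k)>2e^{T+k}$, $z_k=x_k+iy_k$, then the interval $I_k$ defining
$\ell(y_k,T+k)$ is nonempty, and $u\le e^{T+k}$ on the lines through its
endpoints. By the choice of $C$, there is a point $z_{k+1}$ with
$$
y_{k+1}\in I_k,\quad|x_{k+1}-x_k|=C|I_k|,\quad u(z_{k+1})>2e^{T+k+1}.
$$
The intervals are nested, so
$\sum_{j\le k}|I_j|=\sum_{j\le k}\ell(y_k,T+j)<d/(2C)$ at each step. Hence all
the rectangles stay at distance at least $d/2$ from $\partial Q$, and the
construction never stops. This is impossible, since $u$ is bounded above on
compact sets. \eop

\medskip
{\it Proof of Theorem \ref{theo:2}.} The sufficiency is Theorem D, applied
in the squares $bQ$. If $\nu$ vanishes on an interval, Lemma \ref{lem:2}
with $N=0$ and $H\to\infty$ shows that there is no uniform bound. Otherwise,
normalize $\nu$ on $[-b,b]$ and suppose that (\ref{eq:A}) fails. Then the
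integral in (\ref{eq:A}) exceeds a fixed $\eta>0$ for arbitrarily small
$\delta$ and suitable $x$. The intervals $I_k$ with the endpoints
$\mu(x\pm\delta(2q)^{-k})$ satisfy
$$
\sum|I_k|>\eta/\log2q,\qquad\nu(I_k)\le2\delta(2q)^{-k}.
$$
Apply Lemma \ref{lem:2} with $H=1/(4\delta)$ and a fixed $L$. The functions
$u=\log|f|$ satisfy (\ref{eq:nu}), since $H\sum q^k\nu(I_k)\le1$, and they
are not uniformly bounded above on the segment $x=1-L$, $|y|\le b$. \eop


\section{Proof of Theorem \ref{theo:4}}

In this section $tB$ is the ball concentric with $B$ and $t$ times as
large, and the constants $C,C_1,C_2,C_3$ depend on $n$ only. Sobolev
functions are taken Borel and quasi-continuous, and ``q.e.'' means ``off
a polar set''. In the definition of $\Cp(E)$ it suffices to require
$\varphi\ge1$ q.e.\ on $E$. For this and related facts, see
\cite[Chapter 4]{HKM}.

The necessity is proved by pushing a pole along a chain.

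\begin{lemma}\label{lem:3}
There is $A_0=A_0(n)>1$ with the following property. Let $B_0,\dots,B_N$ be a
chain, $N\ge1$, and let $\cp(E_k,B_k)\le\gamma\le\gamma_n$. Then there is a
function $u$, subharmonic off the closure of $\frac18B_N$, such that
$u\ge1$ at some point of $\frac18B_0$ and
$$
0\le u\le C\sum_{k<N}A_0^k\,\chi_{B_k\setminus E_k}.
$$
\end{lemma}

{\it Proof.} Enlarge $E_k$ to an open subset of $B_k$ with
$\cp(E_k,B_k)<2\gamma$, and let $w_k$ be its capacitary potential in $2B_k$.
This function is superharmonic, equals $1$ on $E_k$, and has energy at
most $C\gamma r_k^{n-2}$. Hence $w_k\le C\sqrt\gamma$ on a set $Y_k$ occupying
half of $\frac18B_k$. Let $\sigma_k$ be normalized Lebesgue measure on $Y_k$.

Both $\sigma_k$ and $\sigma_{k+1}$ are carried by $\frac12B_k$ and have
densities at most $Cr_k^{-n}$. So for a large $A_1=A_1(n)$, the Green potential
$P_k$ of $A_1\sigma_{k+1}-\sigma_k$ in $B_k$ satisfies
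$$
P_k\ge2r_k^{2-n}\ \mbox{ in }\textstyle\frac18B_k,\qquad
P_k\le C_1r_k^{2-n}\ \mbox{ in }B_k.
$$
Put $v_k=(P_k-C_1r_k^{2-n}w_k)^+$ in $B_k$ and $v_k=0$ elsewhere. Then $v_k=0$
on $E_k$, and $v_k\ge r_k^{2-n}$ on $Y_k$ if $\gamma_n$ is small.

Let $\Psi_k$ be a continuous solution of $\Delta\Psi_k=A_1\sigma_{k+1}$ in
$\R^n$. Since $v_k\to0$ at $\partial B_k$, the function $v_k+\Psi_k$ is
subharmonic in $\R^n$ by the gluing principle. Kato's inequality says that
$\Delta v\ge h\in L^1_{loc}$ implies $\Delta v^+\ge h\chi_{\{v>0\}}$. As $v_k>0$
on $Y_k$, we get $\Delta v_k\ge\sigma_k-A_1\sigma_{k+1}$ in $\R^n$. So
$$
u=r_0^{n-2}\sum_{k<N}A_1^kv_k
$$
satisfies $\Delta u\ge-r_0^{n-2}A_1^N\sigma_N$, and it has the required
properties with $A_0=2^{n-2}A_1$. \eop

\medskip
{\it Proof of the inclusion $\cD\subset\cC_{A,\gamma}$.} Take $A=4A_0$ and let
$m\notin\cC_{A,\gamma}(D)$. For some $K$ and $\delta$, and every $\epsilon>0$,
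there is a chain in $K$ of diameter at least $\delta$ satisfying
(\ref{eq:chain}) with $b=A$. Discard the balls preceding the first one with
$r_k\ge2^{-k}\delta/8$. The remaining chain has diameter at least $\delta/2$,
and all its balls satisfy this inequality. Hence
$\sum A_0^km_\gamma(B_k)\le16\epsilon/\delta$ for that chain.

If all its radii are less than $\delta/40$, terminate it at a ball whose
center is at distance at least $9\delta/40$ from the first center.
Otherwise take a ball $B_k$ with $r_k\ge\delta/40$, and use instead the chain
$B_k$, $B(y,r_k/2)$ with $|y-y_k|=r_k/4$. In both cases Lemma \ref{lem:3}, with
nearly optimal sets $E_k$, gives a point $p\in K$ and a function $u\ge0$,
subharmonic in $B(p,\delta/640)$, with $u(p)\ge1$ and
$\int u\,dm\le C\epsilon/\delta$. As $\epsilon\to0$, the points $p$ accumulate in
$K$, so $m\notin\cD(D)$. \eop

\medskip
The sufficiency needs three more lemmas. Fix a small $\gamma_0>0$. The
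{\it capacitary distance} to an $F_\sigma$-set $Z$ is
$$
\rho(y)=\inf\{r>0:\:\cp(Z\cap B(y,r),B(y,r))>\gamma_0\}.
$$
Since capacity is continuous along increasing unions, $\rho$ is upper
semicontinuous. The first lemma is essentially the theorem of \cite{CX},
where it is also obtained from the killed heat semigroup. We include a
short proof of the version we need.

\begin{lemma}\label{lem:4}
If $\varphi\in H^1(\R^n)$ vanishes q.e.\ on $Z$, then
$\int\varphi^2\rho^{-2}\le C_H\int|\nabla\varphi|^2$, where
$C_H=C_H(n,\gamma_0)$.
\end{lemma}

{\it Proof.} By monotone convergence we may assume that $Z$ is closed. Let
$P_t$ be the Dirichlet heat semigroup of its complement, $p_t$ the kernel,
and $y\notin Z$. There is $r<2\rho(y)$ for which $Z\cap B(y,r)$ has relative
capacity greater than $\gamma_0$. The equilibrium potential of a compact set
$E$ for $\Cp$ is $\EE_ye^{-T_E}$, so after scaling we get
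$\EE_y\exp(-T_Z/r^2)\ge\gamma_0/C$. Therefore $1-P_t1(y)\ge\gamma_0/(2C)$ for
$t\ge\beta\rho(y)^2$, with $\beta=\beta(n,\gamma_0)$. Now
$$
\varphi(y)(1-P_t1(y))=(\varphi-P_t\varphi)(y)
+\int p_t(y,z)(\varphi(z)-\varphi(y))\,dz.
$$
The kernel is dominated by the Gaussian one, so for almost all $y$ the last
term is at most $C\sqrt t\,{\cal M}|\nabla\varphi|(y)$ in modulus, where
$\cal M$ is the Hardy--Littlewood maximal operator. Squaring and
integrating against $dt/t^2$ over $[\beta\rho^2,2\beta\rho^2]$, we find
$$
\frac{\varphi^2}{\rho^2}\le C(n,\gamma_0)\left[\int_0^\infty
|\varphi-P_t\varphi|^2\frac{dt}{t^2}+({\cal M}|\nabla\varphi|)^2\right].
$$
By the spectral theorem, the integral of the first term in the bracket
is a constant multiple of $\int|\nabla\varphi|^2$. The maximal theorem takes care
of the second. \eop

\medskip
Call a ball $B=B(y,r)$ {\it free} if $r<\rho(y)$. For such a ball there is
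$w\in H^1(\R^n)$ with
\begin{equation}\label{eq:w}
0\le w\le1,\quad w=1\mbox{ q.e.\ on }Z\cap B,\quad
\int(|\nabla w|^2+r^{-2}w^2)\le2\gamma_0r^{n-2}.
\end{equation}

\begin{lemma}\label{lem:5}
There is $\kappa=\kappa(n)\in(0,1/4]$ such that, if $\gamma_0$ is small enough
in terms of $n$, then $\rho>\kappa r$ on at least half of $\frac18B$ for every
free ball $B$ of radius $r$.
\end{lemma}

{\it Proof.} Let $r=1$. On half of $\frac18B$ we have
${\cal M}(|\nabla w|^2+w^2)\le C\gamma_0$. Let $z$ be such a point and
$s\le1/2$. The mean $\bar w$ of $w$ over $B(z,2s)$ is at most $1/2$. Multiplying
$2(w-\bar w)$ by a cutoff function and using Poincar\'e's inequality, we get
$$
\cp(Z\cap B(z,s),B(z,s))\le Cs^{2-n}\int_{B(z,2s)}|\nabla w|^2\le C\gamma_0s^2.
$$
This is at most $\gamma_0$ for all $s\le2\kappa$ if $\kappa$ is small. \eop

\medskip
Suppose now that $\rho\le R$ everywhere. Fix a compact set $X$ and
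$\delta>0$, and put
$$
\psi(y)=\inf_\Gamma\int_\Gamma\frac{ds}\rho,
$$
the infimum being taken over rectifiable curves from $X$ to $y$. Let $q_j$ be
bounded continuous functions with $1/R\le q_j\uparrow1/\rho$, and let $\psi_j$
be the minimum of $j$ and the distance from $X$ in the metric $q_j\,ds$.
Then $\psi_j$ is Lipschitz and $|\nabla\psi_j|\le1/\rho$. Moreover,
$\psi_j\uparrow\psi$, by the Arzel\`a--Ascoli theorem applied to nearly
minimizing curves.

Two free balls $B(y,r)$ and $B(y',r')$, $r'\le r$, are {\it linked} if
$r'\ge\kappa r$ and $|y-y'|\le r/8$. Let $d(B)$ be the least number of links
in a sequence of free balls that ends with $B$ and starts with a ball of
radius at most $\delta$ centered within $\delta$ of $X$.

The function $\rho$ can jump by arbitrarily large factors along a curve.
Nevertheless, a curve can be replaced by linked balls at a proportional
cost.

\begin{lemma}\label{lem:6}
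For every free ball $B=B(y,r)$,
$$
d(B)\le C_2\left(1+\psi(y)+\log\frac Rr+\log^+\frac R\delta\right).
$$
\end{lemma}

{\it Proof.} We may assume $\psi(y)<\infty$. Take a curve from $X$ to $y$ with
$\int ds/\rho<\psi(y)+1$, run through it at unit speed, and then rest at $y$
for time $r$. We obtain a $1$-Lipschitz map $\Gamma$ on $[0,l]$ with
$$
\int_0^l\frac{dt}{\rho(\Gamma(t))}\le L:=\psi(y)+2,\qquad r\le l\le RL.
$$
Call a closed dyadic subinterval $I$ of $[0,l]$ {\it blocked} if
$\rho\circ\Gamma\le16|I|$ on $I$. For each unblocked $I$, choose $t_I\in I$ such
that the ball $B_I=B(\Gamma(t_I),16|I|)$ is free.

{\sl There are at most $32L$ blocked intervals.} Indeed, each half of a
blocked interval contributes at least $1/32$ to the integral. Furthermore,
among the halves of any $p$ dyadic intervals there are $p$ with disjoint
interiors. To see this, take the intervals in order of decreasing length;
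at each step add both halves of the new interval and delete the half
containing it, if one has been chosen.

Join two dyadic intervals by an edge if they intersect and their lengths
differ by a factor at most $2$. This graph has degrees at most $8$, and
adjacent unblocked intervals give linked balls. Every cycle is a sum of
triangles modulo $2$. Indeed, an edge between intervals of one generation
can be replaced, using at most two triangles, by edges of the dyadic tree
and at most one edge within the preceding generation; one triangle does the same
for a non-tree edge between two generations.

Let $J_0$ be the largest unblocked interval with $0\in J_0$ and
$16|J_0|\le\delta$. Let $J_1$ be the largest interval with $l\in J_1$ and
$16|J_1|\le r$. Then $B_{J_0}$ can serve as a starting ball, $J_1$ is unblocked,
and $B_{J_1}$ is linked with $B$. The path $P$ from $J_0$ to $J_1$ in the dyadic
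tree has length
$$
|P|\le\log_2^+(32l/\delta)+32L+\log_2(32l/r).
$$
There is also a path $P'$ from $J_0$ to $J_1$ through unblocked intervals. To
get it, descend from $J_i$ through the intervals containing $t_{J_i}$ to a
generation with no blocked intervals, and move along this generation.

We shorten $P'$ by an argument of Tim\'ar \cite{Ti}. Write
$P+P'=\Sigma_1+\Sigma_2$ modulo $2$, where $\Sigma_1$ is a sum of triangles having
a blocked vertex and $\Sigma_2$ a sum of triangles having none. The edge set
$P+\Sigma_1=P'+\Sigma_2$ has odd degree exactly at $J_0$ and $J_1$ (we may assume
them distinct), so it contains a path between them. The second expression
shows that this path avoids the blocked intervals. The first shows that
each of its vertices lies on $P$ or is adjacent to a blocked interval.
Hence $d(B)\le|P|+256L+1$. \eop

\medskip
{\it Proof of the inclusion $\cC_{a,\gamma}\subset\cD$.} We take
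$\gamma_0=\gamma/C_3$; the constants $C_3$ and $a$ are determined in step 4. Let
$m\in\cC_{a,\gamma}(D)$, and let $S$ be a compact subset of an open set
$O\subset D$. Choose $\delta>0$ so that
$$
K=\{\dist(\cdot,S)\le10\delta\}\subset O,
$$
put $X=\{\dist(\cdot,S)\le\delta\}$, and fix an open ball $W\supset K$. Remove
from $m|_K$ a Borel polar set of maximal measure. The resulting measure $m'$
vanishes on polar sets, and $m'_\gamma(B)=m_\gamma(B)$ for $B\subset K$. The
constants $C_*$ below may depend on $n,\gamma,S,\delta,W$, but not on the
parameter $\lambda>0$.

\medskip
1) {\sl An obstacle problem.} The functional
$$
\frac12\int|\nabla g|^2+\int|g|\,dm'-\lambda\int_Xg,\qquad g\in H_0^1(W),
$$
is convex and coercive. It is lower semicontinuous by Fatou's lemma, since
a convergent sequence has a subsequence converging q.e. So it has a
minimizer $g\ge0$. Compare $g$ with $(1-\epsilon\eta)g$, $(g-\epsilon\eta)^+$ and
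$g+\epsilon\eta$, where $\eta\ge0$ is bounded, and let $\epsilon\downarrow0$. We
obtain, respectively,
\begin{eqnarray}
\int\nabla g\cdot\nabla(\eta g)&\le&\lambda\int_X\eta g,
\qquad\eta\mbox{ Lipschitz},\label{eq:v1}\\
\int_{\{g>0\}}\eta\,dm'+\int\nabla g\cdot\nabla\eta&\le&\lambda\int_X\eta,
\qquad\eta\in H^1(\R^n),\label{eq:v2}\\
\int\eta\,dm'+\int\nabla g\cdot\nabla\eta&\ge&\lambda\int_X\eta,
\qquad\eta\in H_0^1(W).\label{eq:v3}
\end{eqnarray}

Suppose that for some $\lambda$ we have $g=0$ a.e.\ outside $K$. If $u$ is
subharmonic in $O$, then $u^+$ is locally bounded, belongs to
$H^1_{loc}(O)$, and satisfies $\int\nabla g\cdot\nabla u^+\le0$. Using
(\ref{eq:v3}) with $\eta$ equal to $u^+$ near $K$, we get
$$
\sup_Su\le C\delta^{-n}\int_Xu^+\le C\delta^{-n}\lambda^{-1}\int_Ku^+dm,
$$
as required. So we assume that there is no such $\lambda$ and derive a
contradiction.

\medskip
2) {\sl Decay of $g$.} By quasi-continuity, $\{g=0\}$ differs by a polar set
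from an $F_\sigma$-set $Z\supset\R^n\setminus W$. Define $\rho$, $\psi$ and $d$ for
this $Z$; for small $\gamma_n$ we can take $R=2\,\diam W$. By (\ref{eq:v1}) with
$\eta=1$ and Friedrichs' inequality, $\lambda\int_Xg\le C_*\lambda^2$.

Fix $c=c(n,\gamma_0)\in(0,1]$ with $c^2C_H\le1/2$, and let $v=e^{c\psi_j}g$. Since
$\psi_j=0$ on $X$, inequality (\ref{eq:v1}) and Lemma \ref{lem:4} give
$$
\int|\nabla v|^2=\int\nabla g\cdot\nabla(e^{2c\psi_j}g)
+c^2\int v^2|\nabla\psi_j|^2\le C_*\lambda^2+\frac12\int|\nabla v|^2.
$$
Applying Lemma \ref{lem:4} once more and letting $j\to\infty$, we conclude that
\begin{equation}\label{eq:Ag}
\int e^{2c\psi}\left(|\nabla g|^2+g^2\rho^{-2}\right)\le C_*\lambda^2.
\end{equation}

\medskip
3) {\sl The mass of a free ball.} We claim that every free ball $B$ of
radius $r$ with $d(B)<\infty$ satisfies
\begin{equation}\label{eq:mass}
r\,m'_{C\gamma_0}({\textstyle\frac14}B)\le C_*\lambda\,e^{-c\,d(B)/C_2}.
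\end{equation}
If $z\in\frac18B$ and $\rho(z)>\kappa r$, then $B(z,\kappa r)$ is free and linked
with $B$. By Lemmas \ref{lem:5} and \ref{lem:6}, on half of $\frac18B$ we have
$$
\psi>t:=d(B)/C_2-\log(R/r)-C_*.
$$
Fix $j$ such that $\psi_j>t$ on a quarter of $\frac18B$. Take $w$ from
(\ref{eq:w}). Lemma \ref{lem:4}, applied to $1-w$ times a cutoff function,
shows that
$$
\int_{\frac12B}(1-w)^2\rho^{-2}\le CC_Hr^{n-2}.
$$
Put $h=\min\{1,(t-\psi_j)^+/H\}$ and $\varphi=(1-w)h$. Since
$|\nabla h|\le1/(H\rho)$, a large $H=H(n,\gamma_0)$ gives
$\int_{\frac12B}|\nabla\varphi|^2\le5\gamma_0r^{n-2}$. The function $\varphi$
vanishes on a fixed portion of $\frac12B$, so Poincar\'e's inequality gives
$\int_{\frac12B}\varphi^2\le C\gamma_0r^n$.

Let $\zeta$ be a standard cutoff function, equal to $1$ on $\frac14B$ and
supported in $\frac12B$, and set
$$
\eta=\zeta(1-w)(1-h)=\zeta(1-w-\varphi),\qquad
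E=\{\eta<1/2\}\cap\textstyle\frac14B.
$$
The test function $2\zeta(w+\varphi)$ shows that
$\cp(E,\frac14B)\le C\gamma_0$. Further, $\eta=0$ q.e.\ on $Z$,
$\int|\nabla\eta|^2\le Cr^{n-2}\le C_*$, and $\psi>t-H$ wherever $\eta>0$. By
(\ref{eq:v2}) and (\ref{eq:Ag}),
$$
m'({\textstyle\frac14}B\setminus E)\le2\int_{\{g>0\}}\eta\,dm'
\le C_*\lambda e^{-c(t-H)}+2\lambda\int_X\eta.
$$
The last term vanishes if $t\ge H$ and is absorbed by the preceding one if
$t<H$. Since $(R/r)^c\le R/r$, we get (\ref{eq:mass}).

\medskip
4) {\sl The chain.} By (\ref{eq:Ag}), $\rho>0$ and $\psi<\infty$ almost
everywhere on $\{g>0\}$. So there is a free ball $B$ with center outside $K$
and $d(B)<\infty$. Take a shortest linked sequence $B^0,\dots,B^p=B$; then
$d(B^i)=i$.

The balls $\frac14B^i$ and $\frac14B^{i+1}$ can be joined by a chain of at most $C$
steps. Namely, shrink the first ball to half the smaller of the two radii,
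move it to the second center, and expand it. Each intermediate ball lies
in one of the two and has a comparable radius. Passing to such a ball
multiplies relative capacities by at most a constant depending on $n$. So
(\ref{eq:mass}) gives a chain $B_0=\frac14B^0,\dots,B_N=\frac14B$ with
$$
r_k\,m'_{C_3\gamma_0}(B_k)\le C_*\lambda\,a^{-k},
$$
where $C_3=C_3(n)$ and $a=\exp\{c/(CC_2)\}>1$.

The ball $B_0$ has radius at most $\delta$ and center within $2\delta$ of $S$,
while $B_N\not\subset K$. Keep the balls preceding the first one that is not
contained in $K$. Their union has diameter at least $\delta$, since otherwise
the next ball would also lie in $K$. They satisfy (\ref{eq:chain}) with $b=a$
and $\epsilon=C_*\lambda$. As $\lambda$ is arbitrary, this contradicts
$m\in\cC_{a,\gamma}(D)$. \eop


\section{Proofs of Proposition \ref{prop:1} and Corollary \ref{cor}. An
example}

{\it Proof of Proposition \ref{prop:1}.} The sufficiency is immediate. The
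necessity is the usual duality argument for Jensen measures, cf.\
\cite{CR}. Let $4B\Subset D$, let $K$ be the closure of $3B$, and let $\sigma$ be
normalized Lebesgue measure on $2B$. For $\varphi\in C(K)$, let $p(\varphi)$ be
the supremum of $\int u\,d\sigma$ over all $u\le\varphi$ that are continuous on
$K$ and subharmonic in $3B$. The functional $p$ is superlinear.

Take continuous functions $F_j\uparrow F$. By hypothesis, $p(F_j)\le C_B$. The
Hahn--Banach theorem gives linear functionals $\mu_j\ge p$ with
$\mu_j(F_j)=p(F_j)$, and these are probability measures. Any weak limit point
$\mu_B$ satisfies $\int F\,d\mu_B\le C_B$. By decreasing approximation,
$$
\sup_Bu\le2^n\int u^+d\sigma\le2^n\int u^+d\mu_B
$$
for all $u$ subharmonic in $4B$. It remains to take $m=\sum c_B\mu_B$ over all
such balls with rational centers and radii, where $c_B>0$ are small enough.
\eop

\medskip
{\it Proof of Corollary \ref{cor}.} Let a chain satisfy (\ref{eq:chain})
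with $b=a$. The number of indices with $r_k>r$ is zero if $r\phi(r)>\epsilon$,
and at most $1+\log_a(\epsilon/(r\phi(r)))$ otherwise. Its integral in $r$ is
$\sum r_k$, which therefore tends to zero with $\epsilon$. So
$m\in\cC_{a,\gamma}(D)$. \eop

\medskip
{\bf Example.} Here we show that constants in the exponent matter in the
general problem. Let $D=(0,1)\times(-1,1)$, $w_j(x)=2^{-j-2}e^{-jx}$, and
$N_j=1/(jw_j)$, so that $N_j'=1/w_j$. Put $F_\beta=\exp\{\beta N_j(x)\}$ in the
channels $\Pi_j=\{|y-2^{-j}|<w_j(x)\}$, $j\ge1$, and $F_\beta=1$ elsewhere.

Let $\beta=1/100$. Suppose $u\le F_\beta$ is subharmonic in $O\subset D$ and
$u(z_0)\ge2$, where $z_0\in\Pi_j$ and $j$ is large. The function
$v=(u-1)^+\chi_{\Pi_j}$ is subharmonic in $O$. For $z=x+iy\in\Pi_j$, the channel
occupies less than half of the disk $B(z,10w_j(x))$. As long as these disks are
relatively compact in $O$, the mean value inequality produces points $z_k$ with
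$v(z_k)\ge2^k$, and $N_j$ changes by at most $20$ at each step. Thus
$k\log2\le\beta(N_j(x_0)+20k)$, whence $20k\le N_j(x_0)/2$ and
$|x_k-x_0|\le1/j$. The process must stop, so
$\dist(z_0,\partial O)\le C/j$. Since $F_\beta$ is bounded in each channel, its
minorants are locally uniformly bounded above.

Now take the chain along the axis of $\Pi_j$ with $r_k=w_j(x_k)/2$ and
$x_{k+1}=x_k+r_k/4$, running from $x_0=1/4$ until it passes $3/4$. For large $j$
we have $N_j\ge N_j(x_0)-1/2+k/8$ on $B_k\subset\Pi_j$, and $N_j(x_0)\to\infty$. If
$e^{\beta/8}\ge2A_0$, then large multiples of the functions from Lemma
\ref{lem:3} are minorants of $F_\beta$ in $\{x<2/3\}$ with no common local bound.

Stretching the $y$-axis multiplies the widths $w_j$ by a constant, and in
this computation it has the same effect as increasing $\beta$. By Proposition
\ref{prop:1}, a linear image of a dominating measure need not be dominating.

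\medskip
{\it Remark.} Theorem \ref{theo:4}, applied to $m_\nu$ in $\R^n\setminus\{0\}$,
gives explicit sufficient conditions for (\ref{eq:Car}). It remains open whether
the projections of bounded stars have an exact description as explicit as
(\ref{eq:A}).


\end{document}
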